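\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

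\title{Character sums on regular prehomogeneous vector spaces via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Kazhdan and Polishchuk \cite{KP} computed the Fourier transform of a
multiplicative character of a relative invariant $f$ on a regular
prehomogeneous space $V$, twisted by an arbitrary equivariant local system.
Without the twist and in large characteristic, this analogue of Sato's
functional equation \cite{S} is due to Denef and Gyoja \cite{DG}.
This note gives a shorter proof of the main theorem of \cite{KP}, in every
characteristic.

The proof rests on two observations. First, the graph of $f$ is closed in
$V\times\G_m$, so the Fourier transforms of the local system on all the level
sets of $f$ form one irreducible perverse sheaf. This sheaf involves only one
representation of the component group of the generic stabilizer. Second, we can
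recognize that representation by degenerating a level set to its tangent
hyperplane and applying Artin's vanishing theorem. These two steps replace the
auxiliary phase function, the analysis of vanishing cycles and the
Picard--Lefschetz formula used in \cite{KP}. They also give the functional
equation with Gauss sums in a sharper form, which answers a question asked there
(theorem \ref{thm2}).

\section{Preliminaries and statement of the results}

We keep the notation of \cite{KP}. The ground field $k$ is algebraically closed
of characteristic $p>0$, and $k_0\subset k$ is a finite subfield. Sheaves are
constructible complexes of $\Ql$-sheaves, $l\ne p$, and functors are derived.
Local systems are placed in degree $0$, and $\HH^i$ denotes an ordinary
cohomology sheaf. We write $P(\phi)$ for $\phi^*P$. A multiplicative character
$\chi$ is a continuous character of $\varprojlim_{(N,p)=1}\mu_N(k)$, and
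$L_\chi$ is its Kummer sheaf. ``Almost all'' means ``all but finitely many''.
We fix a non-trivial additive character $\psi$ of $k_0$, with Artin--Schreier
sheaf $L_\psi$. For a vector space $V$ of dimension $n$ and a variety $S$, the
Fourier--Deligne transform from $V\times S$ to $V^\vee\times S$ is
$$\FF(P)=p_{V^\vee\times S\,!}\bigl(p_{V\times S}^*P\otimes
L_\psi(\lan x,x^\vee\ran)\bigr)[n].$$
The complex $R\Gamma_c(\G_m,L_\chi\otimes L_\psi)$ is a line $G(\chi)$ placed
in degree $1$.

Let $V\ne0$ be a regular separable prehomogeneous space for a connected
reductive group $G$, with relative invariant $f$ of degree $d$ and character
$\alpha$, as in \cite[\S1]{KP}. We use the following basic properties (see
\cite{KKF}). There is a relative invariant $f^\vee$ on $V^\vee$ of degree $d$
and character $\alpha^{-1}$. The sets $U=\{f\ne0\}$ and
$U^\vee=\{f^\vee\ne0\}$ are $G$-orbits. The map $F=\grad\log f$ is an
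equivariant isomorphism $U\to U^\vee$, and $f^\vee$ is normalized by
$f^\vee(F(x))=f(x)^{-1}$.

Fix $x_0\in U$ and put $\xi=F(x_0)$. These two points have the same stabilizer
$H$. A representation $\rho$ of $\ov H=H/H^0$ thus defines equivariant local
systems on $U$ and on $U^\vee$, both denoted by $\VV_\rho$. Let $j$ and $j^\vee$
be the embeddings of the open orbits, and put
$$S_V(\chi,\rho)=j_!(L_\chi(f)\otimes\VV_\rho)[n],\qquad
S_{V^\vee}(\chi,\rho)=j^\vee_!(L_\chi(f^\vee)\otimes\VV_\rho)[n].$$
The main theorem of \cite{KP} is the following.

\begin{thm}\label{thm1}
There is a character $\eps:\ov H\to\{\pm1\}$ such that, for each irreducible
representation $\rho$ of $\ov H$,

\noindent
{\rm(a)} $\FF(S_V(\chi,\rho))\simeq S_{V^\vee}(\chi^{-1},\rho\otimes\eps)$
for almost all $\chi$;

\noindent
{\rm(b)} $(j^\vee)^*\FF(S_V(\chi,\rho))\simeq
(j^\vee)^*S_{V^\vee}(\chi^{-1},\rho\otimes\eps)$ for every $\chi$.
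\end{thm}

Suppose next that $G$, $V$, $f$ and $x_0$ are defined over $k_0$. Let $\rho$ be
irreducible and equipped with an action of Frobenius, that is, with an operator
$A$ of finite order such that $\rho(\Frob_{k_0}h)=A^{-1}\rho(h)A$. This gives
Weil structures on $\VV_\rho$ and $\VV_{\rho\otimes\eps}$, whose trace functions
we denote by $t_\rho$ and $t_{\rho\otimes\eps}$. For a finite extension $k_1$ of
$k_0$ put $\psi_1=\psi\circ\Tr_{k_1/k_0}$. If $\chi$ is a character of $k_1^*$,
then Frobenius acts on $G(\chi)$ by
$g(\chi)=-\sum_{a\in k_1^*}\chi(a)\psi_1(a)$. Square roots of $|k_1|$ are taken
to be powers of a fixed square root of $|k_0|$.

\begin{thm}\label{thm2}
There are a finite extension $k_0'$ of $k_0$, characters $\la_1,\dots,\la_d$ of
$(k_0')^*$ and a root of unity $\zeta$ with the following property. Let $k_1$ be
a finite extension of $k_0'$, with $q$ elements and norm map
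$N:k_1^*\to(k_0')^*$, and let $\chi$ be a character of $k_1^*$. Then for
$x^\vee\in U^\vee(k_1)$ one has
\begin{multline}\label{fe}
(-1)^nq^{-n/2}\sum_{x\in U(k_1)}t_\rho(x)\chi(f(x))\psi_1(\lan x,x^\vee\ran)\\
=\zeta^{[k_1:k_0]}\prod_{i=1}^d\frac{g(\chi\cdot(\la_i\circ N))}{\sqrt q}\cdot
t_{\rho\otimes\eps}(x^\vee)\,\chi^{-1}(f^\vee(x^\vee)).
\end{multline}
If none of the characters $\chi\cdot(\la_i\circ N)$ is trivial, then the left
side is zero for $x^\vee\notin U^\vee$.
\end{thm}

\begin{rems}
1. Theorem 1.2 of \cite{KP} has $2m$ additional Gauss sums on the right, for
some $m\ge0$, and a constant $\zeta$ of weight $0$. The remarks following it ask
whether $m=0$ and whether $\zeta$ is a root of unity, as in the case treated in
\cite{DG}. Theorem \ref{thm2} shows that both are true. It is not needed for
theorem \ref{thm1}. We do not discuss the further functional equation
\cite[Theorem 1.4]{KP}.

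2. The plan of combining equivariance, irreducibility and stationary phase comes
from \cite{KP}. So do lemma \ref{irr}, the idea of adjoining variables to $V$,
and the use of Katz's classification in theorem \ref{thm2}. A non-degeneracy
statement close to the one in lemma \ref{degen}(i) appears in \cite[\S9.1]{DG}.
Rescaling about a critical point is the classical device of Laplace; see
\cite{AS} for a related $l$-adic use of it. The argument for lemma
\ref{degen}(ii) is the one behind Katz's semicontinuity theorem \cite{K2}. The
Plancherel argument at the end is used in \cite{KP}, and is attributed to
Kawanaka in \cite{CH}.
\end{rems}

\section{Auxiliary results}

The proof of theorem \ref{thm1} uses the following general facts.

\begin{itemize}
\item[(A)] The functor $\FF$ is an equivalence between the categories of
perverse sheaves on $V\times S$ and on $V^\vee\times S$. It preserves
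equivariance, and commutes with pull-back, $!$-push-forward and twisting by
local systems in the variable $S$ \cite[1.2, 1.3]{L}.

\item[(B)] (Artin's theorem.) If $\LL$ is a local system on a smooth affine
variety $Y$ of pure dimension $r$, then $H^i_c(Y,\LL)=0$ for $i<r$. Extension by
zero along an affine open embedding preserves perversity \cite[4.1]{BBD}.

\item[(C)] The Euler characteristic $e(M)$ of $R\Gamma_c(\G_m,M)$ satisfies
$e(M\otimes L_\chi)=e(M)$. An irreducible perverse sheaf $M$ on $\G_m$ with
$e(M)=0$ has the form $L_\la[1]$ \cite[8.5.2]{K}.

\item[(D)] For any sheaf $P$ on $V\times\G_m$, the map
$p_{1!}(P\otimes p_2^*L_\chi)\to p_{1*}(P\otimes p_2^*L_\chi)$ is an isomorphism
for almost all $\chi$ (\cite[6.5.2]{KL}, \cite[2.3.1]{GL}).
\end{itemize}

Recall also that a connected group acts trivially on the cohomology with compact
supports of an equivariant local system, and that every morphism between
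$G$-equivariant perverse sheaves is equivariant.

Let $i:U\to V\times\G_m$ be the closed embedding $x\mapsto(x,f(x))$. From now on
$\rho$ is irreducible.

\begin{lem}\label{irr}
The sheaves $S_V(\chi,\rho)$ and $S_{V^\vee}(\chi,\rho)$ are perverse for all
$\chi$, and irreducible for almost all $\chi$.
\end{lem}

\begin{proof}
Perversity follows from (B). By (D) with $P=i_*\VV_\rho$, the $!$- and
$*$-extensions of the irreducible perverse sheaf $L_\chi(f)\otimes\VV_\rho[n]$
agree for almost all $\chi$. They then equal its middle extension, which is
irreducible. The same applies to $V^\vee$.
\end{proof}

\begin{lem}\label{prod}
Let $G$ act on $U^\vee\times\G_m$ through the first factor. Every irreducible
equivariant perverse sheaf $P$ on $U^\vee\times\G_m$ has the form
$\VV_\sigma[n]\boxtimes M$, where $\sigma$ is an irreducible representation of
$\ov H$ and $M$ is an irreducible perverse sheaf.
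\end{lem}

\begin{proof}
By equivariance, the pull-back of $P$ to $G\times\G_m$ comes from $\G_m$.
Pull-back along a smooth surjection with connected fibres is fully faithful on
perverse sheaves \cite[4.2.5]{BBD}. Hence the pull-back of $P$ to
$G/H^0\times\G_m$ is $\Ql[n]\boxtimes P_0$ with $P_0$ perverse, and the descent
datum for the covering $G/H^0\to U^\vee$ is an action of $\ov H$ on $P_0$. The
isotypic decomposition of $P_0$ gives
$P=\bigoplus_\sigma\VV_\sigma[n]\boxtimes M_\sigma$, and the lemma follows.
\end{proof}

\begin{lem}\label{gauss}
Let $Q$ be a quadratic form with non-degenerate polar form on a space $W$ of
dimension $r$. Then $H^r_c(W,L_\psi(Q))$ is a line, and $O(Q)$ acts on it by
signs. If $Q$ is defined over $k_0$, then Frobenius acts by a root of unity
times $|k_0|^{r/2}$.
\end{lem}

\begin{proof}
Over $k$, the form $Q$ is an orthogonal sum of forms $yz$ and at most one form
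$y^2$, the latter only if $p\ne2$. The cohomology for $yz$ is $\Ql(-1)$ in
degree $2$, as one sees by integrating over $z$ first. For $y^2$ it is the line
$G(\chi)$ of the quadratic character, in degree $1$. The K\"unneth formula gives
the assertions about the dimension and about Frobenius. Finally, $O(Q)$ has at
most two connected components.
\end{proof}

\section{Computation}

Replacing $f$ and $f^\vee$ by $cf$ and $c^{-1}f^\vee$ changes neither theorem, so
we assume that $f(x_0)=f^\vee(\xi)=1$. We regard $\xi$ as a linear form on $V$.
Euler's identity gives $\lan x,F(x)\ran=d$, and in particular $\xi(x_0)=d$. Put
$$K=\FF(i_*\VV_\rho[n])|_{U^\vee\times\G_m},$$
and denote the coordinate on $\G_m$ by $a$. By base change,
\begin{equation}\label{stalk}
K_{(x^\vee,a)}=R\Gamma_c\bigl(f^{-1}(a),\VV_\rho\otimes
L_\psi(\lan x,x^\vee\ran)\bigr)[2n].
\end{equation}

\begin{lem}\label{sep}
Suppose that $K\ne0$. Then there are an irreducible representation $\sigma$ of
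$\ov H$ and an irreducible perverse sheaf $M$ on $\G_m$, with $e(M)=1$, such that
\begin{equation}\label{K}
K\simeq\VV_\sigma(x^\vee)\otimes M(af^\vee(x^\vee))[n].
\end{equation}
Moreover, $(j^\vee)^*\FF(S_V(\chi,\rho))\simeq
(j^\vee)^*S_{V^\vee}(\chi^{-1},\sigma)$ for every $\chi$.
\end{lem}

\begin{proof}
Let $G$ act on $\G_m$ through $\alpha$. Since $i$ is an equivariant closed
embedding, $i_*\VV_\rho[n]$ is an irreducible equivariant perverse sheaf. By (A),
so is $K$. The function $b=af^\vee(x^\vee)$ is $G$-invariant, so lemma
\ref{prod} in the coordinates $(x^\vee,b)$ gives \eqref{K}.

We have $S_V(\chi,\rho)=p_{1!}(i_*\VV_\rho[n]\otimes L_\chi(a))$. Therefore
\begin{equation}\label{mellin}
\begin{split}
(j^\vee)^*\FF(S_V(\chi,\rho))&\simeq p_{1!}(K\otimes L_\chi(a))\\
&\simeq R\Gamma_c(\G_m,M\otimes L_\chi)\otimes
L_{\chi^{-1}}(f^\vee)\otimes\VV_\sigma[n].
\end{split}
\end{equation}
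The left side is perverse, so for every $\chi$ the complex
$R\Gamma_c(\G_m,M\otimes L_\chi)$ is a vector space in degree $0$. By (C) its
dimension is $e(M)$. For almost all $\chi$ the left side is irreducible or zero
by lemma \ref{irr}, so $e(M)\le1$. If $e(M)$ were $0$, then all these complexes
would vanish. But (C) would also give $M=L_\la[1]$, and the complex for
$\chi=\la^{-1}$ would be non-zero. Hence $e(M)=1$, and \eqref{mellin} is the
required isomorphism.
\end{proof}

It remains to show that $K\ne0$ and to find $\sigma$. Assume for the moment that
$p\nmid d$. Define a polynomial $Q$ on $\A^1\times V$ and a hypersurface $Y$ by
$$f(x_0+sv)=1+s\xi(v)+s^2Q(s,v),\qquad Y=\{(s,v):\xi(v)+sQ(s,v)=0\}.$$
Let $\pi:Y\to\A^1$ be the coordinate $s$. On $Y$ we have $f(x_0+sv)=1$. So for
any local system $\VV$ on $U$ we can put
$$\LL=\VV(x_0+sv)\otimes L_\psi(-Q(s,v)),\qquad \RR=\HH^{n-1}(\pi_!\LL).$$
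Over $s\ne0$, the substitution $x=x_0+sv$ identifies $Y$ with
$\G_m\times f^{-1}(1)$, and $-Q=s^{-1}\xi(v)=s^{-2}(\xi(x)-d)$. Over $s=0$ the
fibre is the hyperplane $W=\ker\xi$, which carries the quadratic form
$Q_0=Q(0,\cdot)$. Thus
\begin{align}
\RR_s&=H^{n-1}_c\bigl(f^{-1}(1),\VV\otimes L_\psi(s^{-2}\xi)\bigr)\otimes
L_\psi(-ds^{-2})\quad(s\ne0),\label{Rs}\\
\RR_0&=\VV_{x_0}\otimes E,\quad\text{where }
E=H^{n-1}_c(W,L_\psi(-Q_0)).\label{R0}
\end{align}
The group $H$ acts on $Y$ by $(s,v)\mapsto(s,hv)$, preserving $\pi$ and $Q$. If
$\VV$ is equivariant, then $H$ acts on $\RR$ through $\ov H$, compatibly with
\eqref{Rs} and \eqref{R0}.

\begin{lem}\label{degen}
{\rm(i)} The space $E$ is a line, on which $H$ acts by a character
$\eps:\ov H\to\{\pm1\}$.

\noindent
{\rm(ii)} The sheaf $\RR$ has no non-zero sections with finite support.
\end{lem}

\begin{proof}
(i) The bilinear form $B(v,w)=\lan w,dF_{x_0}(v)\ran$ is non-degenerate because
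$F$ is an isomorphism. Differentiating $F=df/f$ gives
$$B(v,w)=Q_0(v+w)-Q_0(v)-Q_0(w)-\xi(v)\xi(w).$$
So $B$ is symmetric, and $B|_W$ is the polar form of $Q_0|_W$. Since $F$ is
homogeneous of degree $-1$, we have $B(x_0,\cdot)=-\xi$. Hence $W=x_0^\perp$ and
$B(x_0,x_0)=-d\ne0$. It follows that $B|_W$ is non-degenerate, and lemma
\ref{gauss} applies.

(ii) The differential in $v$ of the equation of $Y$ is $df_{x_0+sv}$. On $Y$ it
is non-zero, since its value on $x_0+sv$ is $d$. So $Y$ is smooth and affine of
pure dimension $n$, and the fibres of $\pi$ are smooth and affine of pure
dimension $n-1$. By (B) for the fibres, $\HH^i(\pi_!\LL)=0$ for $i<n-1$. The
Leray spectral sequence and (B) for $Y$ now give
$$H^0_c(\A^1,\RR)=H^{n-1}_c(Y,\LL)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
We begin with (b). Let $p\nmid d$, and take $\VV=\VV_\rho$. By \eqref{R0}, the
$(\rho\otimes\eps)$-isotypic summand of $\RR$ has a non-zero stalk at $0$. By
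lemma \ref{degen}(ii), it has a non-zero stalk at some $s\ne0$. In view of
\eqref{Rs} and \eqref{stalk}, this means that $\rho\otimes\eps$ occurs in the
stalk of $K$ at $(s^{-2}\xi,1)$. In particular $K\ne0$, so lemma \ref{sep}
applies. The group $H$ fixes the connected curve $\G_m\xi$ pointwise, so it acts
by $\sigma$ on every fibre of $\VV_\sigma$ along this curve. By \eqref{K}, the
stalk in question is therefore $\sigma$-isotypic. Hence
$\sigma\simeq\rho\otimes\eps$, which proves (b).

If $p\mid d$, consider the space $V'=V\oplus\A^1$ with the group $G\times\G_m$,
the relative invariant $f(x)u$ and the base point $(x_0,1)$. It satisfies our
hypotheses and has the same stabilizer $H$, and its degree $d+1$ is prime to
$p$. The sheaf $S_{V'}(\chi,\rho)$ is the external product of $S_V(\chi,\rho)$
with the extension by zero of $L_\chi[1]$. So its Fourier transform restricts on
$U^\vee\times\{1\}$ to $(j^\vee)^*\FF(S_V(\chi,\rho))\otimes G(\chi)[1]$. Thus
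(b) for $V'$ implies (b) for $V$.

By lemma \ref{irr} and (A), both sides of (a) are irreducible for almost all
$\chi$. They are then the middle extensions of their non-zero restrictions to
$U^\vee$, which are isomorphic by (b).
\end{proof}

\begin{rem}
The proof identifies the sign: $\eps(h)=(-1)^{\rk(h-1)}$, where the rank is
taken on $V$. For $p\ne2$ this is $\det(h|_V)$. To see this we may assume that
$p\nmid d$, so that $V=kx_0\oplus W$. On $O(Q_0|_W)$, the function
$(-1)^{\rk(h-1)}$ is the character of the component group that equals $-1$ on
reflections. So it is enough to check that $y\mapsto-y$ and
$(y,z)\mapsto(z,y)$ act by $-1$ on the cohomology of the forms $y^2$ and $yz$ of
lemma \ref{gauss}. In both cases the quotient by the reflection is an affine
space on which the form becomes a coordinate, so there are no invariant classes.
\end{rem}

We turn to theorem \ref{thm2}. From now on the data are defined over $k_0$, and
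$k=\ov k_0$. By (b) and the first isomorphism in \eqref{mellin}, the sheaf $K$
is non-zero for every $d$. So \eqref{K} holds, with $\sigma=\rho\otimes\eps$.

Let $\Kl(\la_1,\dots,\la_r)$ be the multiplicative $!$-convolution of the sheaves
$L_{\la_i}\otimes L_\psi[1]$ on $\G_m$. For $r=0$ it is the skyscraper at $1$.
We need two results of Katz \cite[8.5.3, 8.4.2]{K}.

\begin{itemize}
\item[(E)] An irreducible perverse sheaf $M$ on $\G_m$ with $e(M)=1$ is a
multiplicative translate of the $!$-convolution of $r\ge0$ sheaves
$L_{\la_i}\otimes L_\psi[1]$ and of $m\ge0$ pull-backs of such sheaves under
inversion. The tame part of the monodromy of $\HH^{-1}(M)$ at $\infty$ has
dimension $m$.

\item[(F)] For $r>0$, the sheaf $\HH^{-1}(\Kl(\la_1,\dots,\la_r))$ is a local
system of rank $r$. It is tame at $0$, with characters $\la_i$, and all its
slopes at $\infty$ equal $1/r$.
\end{itemize}

\begin{lem}\label{kl}
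The sheaf $M$ in \eqref{K} is a multiplicative translate of
$\Kl(\la_1,\dots,\la_r)$, for some $r\ge0$ and some characters $\la_i$ of finite
order.
\end{lem}

\begin{proof}
Let $\iota:\G_m\to S=\PP^1\setminus\{0\}$ be the inclusion. The graph of $f|_U$
is still closed in $V\times S$. So for every $\chi$, the Fourier transform of
the direct image of $\VV_\rho\otimes L_\chi(f)[n]$ on $V\times S$ is
irreducible. By base change it vanishes over $a=\infty$. Its restriction to
$U^\vee\times S$, in the coordinates $(x^\vee,b)$, is therefore
$$(\VV_\sigma\otimes L_{\chi^{-1}}(f^\vee))[n]\boxtimes
\iota_!(M\otimes L_\chi).$$
Hence $\iota_!(M\otimes L_\chi)$ is irreducible, and so equals the middle
extension. This means that $\HH^{-1}(M)\otimes L_\chi$ has no inertia invariants
at $\infty$. Since $\chi$ is arbitrary, $m=0$ in (E). A sum of copies of $M[n]$
is isomorphic to $K|_{\{\xi\}\times\G_m}$, which is defined over $k_0$. So the
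$\la_i$ have finite order, by (F) and Grothendieck's local monodromy theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
We are free to replace $k_0$ by a finite extension, since a root of $\zeta$ is
again a root of unity. So we may assume that $A=1$, that Frobenius acts
trivially on $\ov H$, and that the $\la_i$ and the translation in lemma \ref{kl}
are defined over $k_0$. Then $\VV_\rho$ and $\VV_{\rho\otimes\eps}$ have finite
arithmetic monodromy. Put $q_0=|k_0|$ and $\Kl=\Kl(\la_1,\dots,\la_r)$. By
Schur's lemma there are $c\in k_0^*$ and $\beta\in\Ql^*$ such that, over $k_0$,
\begin{equation}\label{arith}
K\simeq\beta^{\deg}\otimes\VV_{\rho\otimes\eps}(x^\vee)\otimes
\Kl(caf^\vee(x^\vee))[n].
\end{equation}
Here $\beta^{\deg}$ is the geometrically constant line on which $\Frob_{k_0}$
acts by $\beta$. Write $y\sim z$ if $y/z$ is a root of unity. We claim that
\begin{equation}\label{claim}
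r=d,\qquad c=1,\qquad \beta\sim q_0^{(n-d)/2}.
\end{equation}

Suppose first that $p\nmid d$. Put $t=s^{-2}$ and $\KK=\HH^{-1}(\Kl)$. The
identification \eqref{Rs} holds in families over $\G_m$, so for $\VV=\VV_\rho$
we get
$$\RR|_{\G_m}\simeq\beta^{\deg}\otimes\VV_{\rho\otimes\eps}(t\xi)\otimes\NN,
\qquad \NN=\KK(ct^d)\otimes L_\psi(-dt).$$
The local system $\VV_{\rho\otimes\eps}(t\xi)$ is tame (compare
\cite[Lemma 2.2]{KP}). Indeed, the stabilizer of the line $k\xi$ acts
transitively on $\G_m\xi$, so it has a cocharacter acting non-trivially on this
line. The local system thus becomes constant under a map $t\mapsto t^\nu$ with
$\nu>0$.

Let $P$ be the wild inertia group at $s=0$, which is also the wild inertia group
at $t=\infty$. By lemma \ref{degen}(ii), the space $\RR_0$ embeds in the inertia
invariants of the generic stalk of $\RR$, compatibly with Frobenius. So
$\NN^P\ne0$. In other words, $r>0$ and the character $L_\psi(dt)$ of $P$ occurs
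in $\KK(ct^d)$. This character has slope $1$ in the coordinate $t$, while all
slopes of $\KK(ct^d)$ equal $d/r$. Hence $r=d$.

Now apply lemma \ref{degen} to the space $\A^d$, with the invariant
$x_1\cdots x_d$, the base point $(1,\dots,1)$ and the local system
$L_{\la_1}\boxtimes\dots\boxtimes L_{\la_d}$. The substitution $y_i=tx_i$ in
\eqref{Rs} shows that the resulting sheaf $\RR'$ satisfies
$$\RR'|_{\G_m}\simeq L_{\la_1\cdots\la_d}(t^{-1})\otimes\KK(t^d)\otimes
L_\psi(-dt).$$
So $L_\psi(dt)$ occurs in $\KK(t^d)|_P$. Rescaling $t$, we see that
$L_\psi(d\gamma t)$ occurs in $\KK(ct^d)|_P$ whenever $\gamma^d=c$. These $d$
characters are distinct, so they exhaust $\KK(ct^d)|_P$. One of them is
$L_\psi(dt)$. Therefore $c=1$, and $\NN^P$ is a line.

Let $\theta$ be the eigenvalue on this line of a Frobenius element at $s=0$. By
lemma \ref{gauss}, the eigenvalues of Frobenius on $\RR_0$ and $\RR'_0$ are
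$\sim q_0^{(n-1)/2}$ and $\sim q_0^{(d-1)/2}$ respectively. The two embeddings
into generic stalks give $\beta\theta\sim q_0^{(n-1)/2}$ and
$\theta\sim q_0^{(d-1)/2}$. This proves \eqref{claim} for $p\nmid d$.

If $p\mid d$, we pass to $V'=V\oplus\A^1$ as before. By \eqref{stalk}, the
restriction of the corresponding sheaf $K'$ to $\{(\xi,1)\}\times\G_m$ is, up to
a shift, the $!$-convolution of $K|_{\{\xi\}\times\G_m}$ with $L_\psi[1]$. So
\eqref{arith} holds for $V'$ with the same $c$ and $\beta$ and with the
characters $\la_1,\dots,\la_r,1$. Since $r$, $d$ and $n$ all increase by one,
\eqref{claim} for $V'$ implies \eqref{claim} for $V$.

By the K\"unneth formula,
$R\Gamma_c(\G_m,\Kl\otimes L_\chi)=\bigotimes_iG(\chi\la_i)$. Taking traces of
Frobenius in \eqref{mellin}, with $M=\beta^{\deg}\otimes\Kl$, we obtain
\eqref{fe} with $\zeta=\beta q_0^{(d-n)/2}$.

For the last assertion fix an isomorphism $\Ql\simeq\C$, and let $\Phi(x^\vee)$
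be the left side of \eqref{fe}. Under the hypothesis on $\chi$, every Gauss sum
in \eqref{fe} has absolute value $\sqrt q$. Also
$t_{\rho\otimes\eps}(F(x))=\pm t_\rho(x)$. Hence
$$\sum_{x^\vee\in U^\vee(k_1)}|\Phi(x^\vee)|^2=\sum_{x\in U(k_1)}|t_\rho(x)|^2
=\sum_{x^\vee\in V^\vee(k_1)}|\Phi(x^\vee)|^2,$$
the second equality being Plancherel's formula. So $\Phi$ vanishes outside
$U^\vee$.
\end{proof}

\end{document}
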